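\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{pro}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{exa}[defn]{Example}
\newtheorem{rem}[defn]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
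\newcommand{\ep}{\varepsilon}
\newcommand{\cxi}{\mathtt i}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\newcommand{\ol}{\overline}

\title{Fixed loci, cyclic covers and toric mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Chiodo and Kalashnikov proved a mirror duality for the weights and the fixed loci of the automorphism $x_0\mapsto \zeta_kx_0$ of an invertible Calabi--Yau hypersurface $x_0^k+f=0$. We find the mirror of the fixed locus of an arbitrary diagonal automorphism, for Calabi--Yau complete intersections in toric orbifolds. It is an eigenspace in the cohomology of an explicit cyclic cover. When the equations have one or more Fermat variables, we also obtain a duality between the two Calabi--Yau orbifolds themselves. This extends all three parts of the Chiodo--Kalashnikov theorem to Batyrev--Borisov pairs. Each of the three parts fails for general automorphisms.
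\end{abstract}

\section{Introduction}

Two classical constructions produce Calabi--Yau orbifolds $\Sigma$, $\Sigma^\vee$ of dimension $d$ whose Chen--Ruan cohomologies satisfy
\[H^{p,q}_{\CR}(\Sigma)\cong H^{d-p,q}_{\CR}(\Sigma^\vee).\]
Berglund and H\"ubsch \cite{BH} transpose the exponent matrix of an invertible polynomial, that is, one with as many monomials as variables. Batyrev and Borisov \cite{BB} dualise a cone, and obtain complete intersections in toric varieties.

Chiodo and Kalashnikov \cite{CK} brought automorphisms into the first construction. They take an invertible polynomial $x_0^k+f(x_1,\dots,x_n)$ and the symmetry $s$ multiplying $x_0$ by $\exp(2\pi\cxi/k)$, which exists on both sides. They prove three identities for the eigenspaces of $s$ on the groups $H_{s^\beta}(\Sigma)$. Here $H_g(\Sigma)$ is the age-shifted cohomology of the fixed locus of $g$. They ask whether this extends to other mirror constructions. One may also ask what happens for other automorphisms, which need not have any counterpart on $\Sigma^\vee$.

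We answer both questions for diagonal automorphisms. We work with \emph{toric mirror pairs} (Definition \ref{defn:pair})
\[\Sigma=(f_1=\dots=f_c=0)\subset\PP,\qquad \Sigma^\vee=(f^\vee_1=\dots=f^\vee_c=0)\subset\PP^\vee.\]
This class contains both constructions above. A diagonal automorphism $g$ of $\Sigma$ acts on $f_i$, regarded as a Laurent polynomial, by a root of unity $\exp(-2\pi\cxi\al_i)$ with $0\le\al_i<1$. Let $\ell$ be the number of nonzero $\al_i$ and let $\al$ be their sum. Define $\Sigma^\vee[g]\subset\PP^\vee$ by
\[f_i^\vee=0\ \text{ if }\al_i=0,\qquad f_i^\vee\ne0\ \text{ if }\al_i\neq0,\]
and by removing the toric divisors which correspond to monomials moved by $g$. This locus has dimension $d+\ell$, and $g$ defines a cyclic \'etale cover of it. We denote by $L_g$ the associated rank-one local system.

\medskip\noindent\textbf{Theorem A} (see Thm \ref{thm:A}).
\textit{Let $\Sigma$ be smooth, and let $g$ be any diagonal automorphism of finite order. Assume that the mirror equations are non-degenerate and that $\Sigma^\vee[g]$ is smooth. Then}
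\[H_g^{p,q}(\Sigma)(\al-\ell)\cong H^{d+\ell-p,q}_{\CR}(\Sigma^\vee[g];L_g).\]

The assumptions on the mirror hold for all Berglund--H\"ubsch pairs, and for the general mirror in every Batyrev--Borisov pair. No genericity is required of $\Sigma$. For instance, the theorem applies to every linear automorphism of finite order of every smooth Calabi--Yau complete intersection in $\PP^n$, because such an automorphism can be diagonalised. Theorem \ref{thm:A} also describes weights, and allows a second automorphism on the mirror side.

As an illustration, take for $\Sigma$ the mirror of the Fermat quartic and for $g$ the involution $x_0\mapsto-x_0$. The right hand side is $H^3$ of the quartic double solid, with $h^{2,1}=10$. Accordingly, $g$ fixes ten rational curves on the resolution of $\Sigma$.

Suppose now that the pair has $e$ \emph{Fermat variables} of orders $k_1,\dots,k_e$ (Definition \ref{defn:fermat}). For a Batyrev--Borisov pair, such variables come from apexes of pyramids. The group $D=\prod\ZZ/k_i$ then acts on both sides, and we write $s^\beta$ for the action of $\beta\in D$. A subscript $t\in D$ denotes a weight space. We set $\|\beta\|=\sum\beta_i/k_i$ with $0\le\beta_i<k_i$, and $\supp t=\{i\mid t_i\ne0\}$.

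\medskip\noindent\textbf{Theorem B} (see Thm \ref{thm:B} and Cor.~\ref{cor:B}).
\textit{Let $\Sigma$ and $\Sigma^\vee$ be smooth. The Hodge numbers of the spaces $H_{s^\beta}(\Sigma)_t$, for $\beta,t\in D$, determine those of the spaces $H_{s^\beta}(\Sigma^\vee)_t$ by an explicit linear rule. In particular:
\begin{enumerate}
\item For every $J\subseteq\{1,\dots,e\}$, with complement $J^c$,
\[\bigoplus_{\supp t=J}H^{p,q}_{\CR}(\Sigma)_t\cong\bigoplus_{\supp t=J^c}H^{d-p,q}_{\CR}(\Sigma^\vee)_t.\]
\item If no entry of $\beta$ or $t$ vanishes,
\[H^{p,q}_{s^\beta}(\Sigma)_t(\|\beta\|)\cong H^{d-e-p,q}_{s^{-t}}(\Sigma^\vee)_{-\beta}(\|{-t}\|).\]
\item If $e=1$ and $\beta\neq0$, then, with the correction term $\ol H_\beta$ of \eqref{eq:padding},
\[H^{p,q}_{s^\beta}(\Sigma)_0(\|\beta\|)\oplus\ol H_\beta^{p,q}(\Sigma)\cong H^{d-1-p,q}_{s^\beta}(\Sigma^\vee)_0(\|\beta\|)\oplus\ol H_\beta^{d-1-p,q}(\Sigma^\vee).\]
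\end{enumerate}}

The main theorem of \cite{CK} is the case of an invertible hypersurface with $e=1$. Without a Fermat variable each of the three identities can fail (Example \ref{exa:quartic}). There may even be no Calabi--Yau with an automorphism of the same order for which the first one holds (Example \ref{exa:eleven}). This is why Theorem A involves cyclic covers.

Both theorems come from Landau--Ginzburg (LG) models. A toric orbifold $\XX$ of dimension $r$ with a homogeneous potential $W$ has state spaces $U^\mu_\nu$, where $\nu$ records the sector and $\mu$ the weight. Mirror symmetry exchanges the two labels.

\medskip\noindent\textbf{Theorem C} (see Thm \ref{thm:LG}).
\textit{For dual toric models with non-degenerate potentials, and for all labels to which they are adapted,}
\[U^\mu_\nu(\XX,W)^{p,q}\cong U^\nu_\mu(\XX^\vee,W^\vee)^{r-p,q}.\]

In dimension two, Theorem B extends the comparison with lattice mirror symmetry made in \cite{CLPS,CK} for invertible polynomials.

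\medskip\noindent\textbf{Corollary} (see Cor.~\ref{cor:K3}).
\textit{For a toric mirror pair of K3 orbifolds with a Fermat variable of odd prime order, the two invariant lattices have the same discriminant, and their ranks add up to $20$.}

\subsection{Relation to previous work}
Involutions of Berglund--H\"ubsch hypersurfaces were treated in \cite{CKV}, and higher orders in \cite{CK}. For $g=\mathrm{id}$, Theorem A recovers the dualities of Batyrev--Borisov \cite{BB} and Chiodo--Ruan \cite{CR}.

For invertible polynomials, Theorem C is due to Krawitz \cite{Kr}; see also Borisov \cite{Bo1}. Our dual models are instances of Clarke's construction \cite{Cl}. Harder and Lee \cite{HL1} proved the duality of orbifold irregular Hodge numbers for Clarke pairs, without assuming homogeneity. In our notation their theorem concerns sums of the $U^\mu_\nu$ over subgroups of labels. We need the individual summands, including labels which are not symmetries of the potential, and we give an independent proof. In \cite{HL2} they relate LG models to double covers. Proposition \ref{pro:thom} is a statement of that kind for any order, combined with the orbifold Thom isomorphism used in \cite{CK}.

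The complex of \S\ref{sect:jacobi} is a twisted version of the one of Borisov and Mavlyutov \cite{BM}. Borisov \cite{Bo1} proposed using cones which are not dual to each other. The idea of regarding semigroup rings as free and flabby sheaves on a fan is taken from \cite{BM,Bo2}. The induction in Lemma \ref{lem:rigid} is the usual uniqueness argument for such sheaves \cite{BBFK,BL}. Lemma \ref{lem:hodge} follows the methods of Danilov--Khovanskii \cite{DK} and Batyrev \cite{Ba}.

Our isomorphisms depend on choices, so they should be read as equalities of Hodge numbers. We do not treat automorphisms which permute the rays of the fan.

\subsection{Structure of the paper}
Section \ref{sect:term} fixes conventions and Section \ref{sect:setup} defines mirror pairs. Section \ref{sect:inertia} describes fixed loci and cyclic covers. Section \ref{sect:LG} computes the LG state space in two ways, algebraically and geometrically. Section \ref{sect:unproj} proves Theorem C. Section \ref{sect:geom} proves Theorems A and B, and ends with examples and K3 surfaces.

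\section{Terminology}\label{sect:term}

\subsection{Conventions}
An orbifold is a smooth separated Deligne--Mumford stack over $\CC$. A locus given by equations in an orbifold is called \emph{smooth} if these equations cut it out transversally. Cohomology has complex coefficients and carries Deligne's Hodge filtration. For open orbifolds and for pairs we set $H^{p,q}=\mathrm{gr}_F^pH^{p+q}$. Cohomology with coefficients in a rank-one local system of finite order is an eigenspace in the cohomology of an \'etale cover, and is filtered accordingly.

\subsection{Notation}
For a $\QQ\times\QQ$-graded space $H$ we set
\[H(a,b)^{p,q}=H^{p+a,q+b},\qquad H(a)=H(a,a),\qquad [H]=\sum\dim H^{p,q}\,u^pv^q.\]
We write $Q^*(u,v)=Q(u^{-1},v)$. Thus $[H]=u^d[H']^*$ means that $H^{p,q}\cong H'^{\,d-p,q}$ for all $p,q$. Contraction with a vector $b$ is denoted by $\iota_b$. Every definition has a mirror version, which we mark with $\vee$.

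\section{Setup}\label{sect:setup}

\subsection{Non-degenerate polynomials}\label{sect:models}
Let $M$ and $N$ be dual lattices of rank $r$. Fix $j\in N_\QQ$ and $j^\vee\in M_\QQ$, and define degrees by $|m|=\pa mj$ and $|n|=\pa{j^\vee}n$. Fix lattice polytopes of dimension $r-1$
\[\Delta\subset(|m|=1),\qquad\nabla\subset(|n|=1),\qquad\text{with }\pa\Delta\nabla\ge0.\]
Let $C$ and $C^\vee$ be the cones over $\Delta$ and $\nabla$. The cone $C^\vee$ may be smaller than the dual cone of $C$.

Let $\Tcal$ be the fan over a regular lattice triangulation of $\nabla$, with vertex set $B$. It defines a toric orbifold $\XX=[U/\Gamma]$ with torus $T=N\otimes\CC^\times$ and quasi-projective coarse space \cite{BCS}. Here $\Gamma$ is the kernel of $(\CC^\times)^B\to T$, and $U\subseteq\CC^B$ is the set of points whose vanishing coordinates $x_b$ span a cone of $\Tcal$. We write $x^m=\prod x_b^{\pa mb}$. We identify $N_\QQ/N$ with the torsion subgroup of $T$, so that $g^*x^m=\exp(2\pi\cxi\pa mg)x^m$.

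A \emph{potential} is a function $W=\sum c_ax^a$ on $\XX$ with exponents $a\in\Delta\cap M$. It is \emph{non-degenerate} if $\sum_{a\in\theta}c_ax^a$ has no critical point on $T$, for every nonzero face $\theta$ of $C$. By Euler's identity and Bertini's theorem, this holds for general coefficients as soon as the vertices of $\Delta$ are among the exponents.

In the same way, a fan $\Tcal^\vee$ supported on $C$ and a polynomial $W^\vee$ with exponents in $\nabla$ give a \emph{dual model} $(\XX^\vee,W^\vee)$.

\subsection{Mirror pairs}
\begin{defn}\label{defn:pair}
Two dual models form a \emph{toric mirror pair} if the following condition and its mirror version hold. The vector $j$ lies in the interior of $C^\vee$, and $j=\ep_1+\dots+\ep_c$ for distinct $\ep_i\in B$ which belong to every maximal cone of $\Tcal$.
\end{defn}

The number $c=\pa{j^\vee}j$ is the same on both sides. Write $z_i=x_{\ep_i}$. Then $\PP=(z_1=\dots=z_c=0)$ is a projective toric orbifold, and $\XX$ is a sum of line bundles over $\PP$ with fibre coordinates $z_i$. Since the exponents of $W$ have degree one,
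\[W=z_1f_1+\dots+z_cf_c\]
for sections $f_i$ of line bundles on $\PP$. We set $\Sigma=(f_1=\dots=f_c=0)\subset\PP$. If $\Sigma$ is smooth, it has dimension $d=r-2c$, and its canonical bundle is trivial because $j^\vee\in M$. A \emph{diagonal automorphism} is an element of $T$ fixing $W$.

\begin{exa}\label{exa:pairs}
Let $W$ be an invertible Calabi--Yau polynomial in $r$ variables and let $j_W\in H\subseteq\mathrm{SL}_W$, as in \cite{CK}. Take $N=\{n\in\QQ^r\mid\exp(2\pi\cxi n)\in H\}$. Let $\nabla$ be the standard simplex, $\Delta$ the Newton simplex, $j$ the vector of normalised weights and $j^\vee=(1,\dots,1)$. The star subdivisions at $j$ and $j^\vee$ give the Berglund--H\"ubsch pair $\Sigma_{W,H}$, $\Sigma_{W^\vee,H^\vee}$. The potentials are non-degenerate, since their exponents are linearly independent.

Batyrev--Borisov pairs arise when $C$ and $C^\vee$ are the mutually dual Cayley cones of dual nef-partitions \cite{BB}. Then $\PP$ and $\PP^\vee$ are projective crepant orbifold resolutions of the ambient toric varieties. The linear systems involved have no base points. Hence, for general coefficients, every subset of the equations defines a smooth locus.
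\end{exa}

\subsection{Polynomials with automorphisms}
\begin{defn}\label{defn:fermat}
A toric mirror pair has \emph{Fermat variables} of orders $k_1,\dots,k_e\ge2$ if $W$ and $W^\vee$ have Newton polytopes $\Delta$ and $\nabla$, and there are distinct exponents $a_1,\dots,a_e$ of $W$ and $b_1,\dots,b_e$ of $W^\vee$ such that, for each $i$:
\begin{itemize}
\item $\pa{a_i}{b_i}=k_i$;
\item $b_i$ is orthogonal to the other exponents of $W$, and $a_i$ is orthogonal to the other exponents of $W^\vee$.
\end{itemize}
We set $s_i=b_i/k_i\in N_\QQ/N$, and on the mirror side $s_i=a_i/k_i\in M_\QQ/M$.
\end{defn}

Each $b_i$ is a vertex of $\nabla$. The variable $x_{b_i}$ occurs in a single monomial of $W$, and $s_i$ multiplies it by $\exp(2\pi\cxi/k_i)$. An invertible polynomial $x_0^k+f$ has a Fermat variable of order $k$. In a Batyrev--Borisov pair, suppose that $\Delta$ is a pyramid of lattice height $k\ge2$. By duality of cones, so is $\nabla$, and general potentials supported on the apexes and the bases have a Fermat variable of order $k$.

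\section{Inertia}\label{sect:inertia}

\subsection{Fixed loci}
For an automorphism $g$ of finite order of an orbifold $\mathfrak X$, let $I_g(\mathfrak X)$ be the fibre product of the graph of $g$ and the diagonal. Following \cite{CK}, we set $H_g(\mathfrak X)=H^*(I_g(\mathfrak X))(-\mathrm{age})$, so that $H_{\mathrm{id}}=H_{\CR}$. We use the same notation with coefficients in a local system pulled back from $\mathfrak X$.

A point $n\in C^\vee$ lies in the relative interior of a unique cone $\sigma(n)$ of $\Tcal$, and $n=\sum_{b\in\sigma(n)}n_bb$ with $n_b>0$. We call $n$ a \emph{box point} if all $n_b<1$. For $g\in N_\QQ/N$, the lifts of $g$ to $(\CC^\times)^B$ which have a fixed point in $U$ are the elements $(\exp(2\pi\cxi n_b))_b$, where $n$ is a box point in $g+N$. Therefore $I_g(\XX)$ is the disjoint union over these $n$ of the sectors
\[\XX_n=(x_b=0\text{ for }b\in\sigma(n)).\]
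The age of $\XX_n$ is $|n|$.

\subsection{Cyclic covers}\label{sect:covers}
Let $\la\in M_\QQ/M$ be a torsion point of the mirror torus. Let $\XX[\la]\subseteq\XX$ be the complement of the divisors $(x_b=0)$ with $\pa\la b\notin\ZZ$. The character lattice $M+\ZZ\la$ defines a cyclic \'etale cover of $\XX[\la]$. Let $L_\la$ be the summand of the direct image of the constant sheaf on which the deck group acts as it does on $x^\la$.

For a toric mirror pair, let $\al_i\in[0,1)$ be the fractional part of $\pa\la{\ep_i}$, and set
\[I=\{i\mid\al_i\ne0\},\qquad \ell(\la)=|I|,\qquad\al(\la)=\sum\al_i.\]
Define $\Sigma[\la]\subset\PP$ by the equations $f_i=0$ for $i\notin I$ and the inequalities
\begin{equation}\label{eq:ineq}
f_i\ne0\ \text{ for }i\in I,\qquad x_b\ne0\ \text{ for }b\in B\setminus\{\ep_1,\dots,\ep_c\}\text{ with }\pa\la b\notin\ZZ.
\end{equation}
We embed $\Sigma[\la]$ in $\XX[\la]$ by $z_i=1/f_i$ for $i\in I$ and $z_i=0$ otherwise, and we restrict $L_\la$ to it. Note that $\Sigma[0]=\Sigma$. The mirror version of this construction gives $\Sigma^\vee[g]$, $L_g$, $\ell(g)$ and $\al(g)$ for $g\in N_\QQ/N$.

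For a box point $n$, put $\PP_n=\PP\cap\XX_n$ and $J_n=\{i\mid\ep_i\notin\sigma(n)\}$. If $\XX_n$ meets $\XX[\la]$, then $I\subseteq J_n$. In that case we define $Z_n[\la]\subseteq\PP_n$ by \eqref{eq:ineq} and the equations $f_i=0$ for $i\in J_n\setminus I$. Otherwise we set $Z_n[\la]=\emptyset$.

\begin{lem}\label{lem:sectors}
Suppose that $g$ fixes $W$ and that $\Sigma[\la]$ is smooth. Then $I_g(\Sigma[\la])$ is the disjoint union of the $Z_n[\la]$ over the box points $n\in g+N$. Each $Z_n[\la]$ is smooth and has age $|n|-c+|J_n|$.
\end{lem}
\begin{proof}
The lift of $g$ given by $n$ acts on $z_i$ and $f_i$ by inverse scalars. These are nontrivial exactly when $i\notin J_n$, and then $f_i$ vanishes on $\PP_n$. Hence $\Sigma[\la]\cap\PP_n=Z_n[\la]$. Taking invariants in the surjection $(df_i)_{i\notin I}$ gives transversality. Along $Z_n[\la]$, the tangent space of $\XX$ exceeds that of $\Sigma[\la]$ by the lines corresponding to all the $z_i$ and to the $f_i$ with $i\notin I$. Each $i\notin J_n$ contributes two lines of total age one, and the remaining lines are invariant.
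\end{proof}

\section{Landau--Ginzburg state space}\label{sect:LG}

Let $M_0\subseteq M$ and $N_0\subseteq N$ be sublattices of finite index on which the degrees are integers. Our labels are cosets
\[\mu\in M_\QQ/M_0,\qquad\nu\in N_\QQ/N_0.\]
The \emph{generators} of a potential are its exponents. The generators of $\Tcal$ or $\Tcal^\vee$ are the vertices of the triangulation. We say that $W$ or $\Tcal^\vee$ is \emph{adapted} if each of its generators which is orthogonal to some point of $C^\vee\cap\nu$ lies in $M_0$. Likewise, $W^\vee$ or $\Tcal$ is adapted if each of its generators which is orthogonal to some point of $C\cap\mu$ lies in $N_0$. These conditions are empty when $M_0$ and $N_0$ contain the generators.

Choose a lattice $M'\subset M_\QQ$ containing $M$ and $\mu$. Let $X'$ be the toric variety with character lattice $M'$ and fan $\Tcal$, and let $X'_n$ be the orbit closure attached to $\sigma(n)$. If $W$ is adapted and $n\in C^\vee\cap\nu$, the group $\Hom(M'/M_0,\CC^\times)$ preserves $W|_{X'_n}$, and $\mu$ is one of its characters.

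\begin{defn}\label{defn:state}
For adapted $W$, the state space is the sum of $\mu$-eigenspaces
\[U^\mu_\nu(\XX,W)=\bigoplus_{\text{box points }n\in\nu}H^*\big(X'_n,\,X'_n\cap W^{-1}(1)\big)_\mu.\]
The part $H^{p,q}$ of the summand $n$ is placed in bidegree $(p+|n|+\eta,\ q+|n|-\eta)$, where $\eta=\lceil|m|\rceil-|m|$ for any $m\in\mu$.
\end{defn}

This does not depend on $M'$, since the cohomology of a finite quotient is the invariant cohomology.

\subsection{Jacobi complex}\label{sect:jacobi}
We first compute the summands. The critical locus of the potential need not be proper.

\begin{lem}\label{lem:hodge}
Let $Y$ be a quasi-projective toric variety with character lattice $E$ and simplicial fan $\Fcal$, and choose a nonzero vector $b$ on each ray. Let $w=\sum c_ax^a$ be a regular function, possibly zero. Assume that its exponents have degree one for a rational linear form $|\cdot|$, and that $w$ is non-degenerate with respect to the cone $\theta$ which they span. Then $\bigoplus H^{p,q}(Y,w^{-1}(1))$ is the cohomology of
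\[\bigoplus_{\sigma\in\Fcal}\CC[\theta\cap\sigma^\perp\cap E]\otimes\Lambda^\bullet\sigma^\perp_\CC .\]
For $\omega\in\Lambda^i$, the element $x^m\otimes\omega$ of the summand $\sigma$ has bidegree
\[\big(i-\lceil|m|\rceil+\dim\sigma,\ \lceil|m|\rceil+\dim\sigma\big).\]
The differential is the sum of $\sum_{a\perp\sigma}c_ax^a\otimes(a\wedge)$ and of the maps $(\text{restriction})\otimes\iota_b$ from $\sigma$ to the cones obtained by adding a ray $b$. The identification is equivariant for the elements of the torus which fix $w$.
\end{lem}
\begin{proof}
\emph{Compactification.} Let $P$ be the Newton polytope of $w-1$. Complete $\Fcal$ to a projective fan, and take the common refinement with the normal fan of $P$. This leaves $\Fcal$ unchanged, because $\Fcal$ lies in the normal cone of the vertex $0$. Now star-subdivide every cone outside $\Fcal$, in order of decreasing dimension. The result is a projective simplicial fan in which a cone belongs to $\Fcal$ as soon as all its rays do.

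Let $\ol Y$ be the associated toric orbifold, and let $\partial$ be the union of the divisors of the new rays. Then $\ol Y\setminus\partial$ has coarse space $Y$. The polytope $P$ defines a globally generated line bundle $\Lcal$, and $w-1$ is a section of it. Let $Z$ be its zero divisor. The truncation of $w-1$ to a face of $P$ is $-1$, $w'$ or $w'-1$, where $w'$ is the truncation of $w$ to a nonzero face of $\theta$. By non-degeneracy, $Z$ is transverse to all toric strata. The degeneration of the logarithmic Hodge spectral sequence (see \cite[\S1]{St} for orbifolds) gives
\[H^{p,q}(Y,w^{-1}(1))=H^q(\ol Y,\mathcal K^p),\qquad\mathcal K^p=\ker\big(\Omega^p_{\ol Y}(\log\partial)\to\Omega^p_Z(\log\partial)\big).\]

\emph{Resolution.} Put $\Gcal_0=\Ocal_{\ol Y}$ and $\Gcal_l=\Lcal^l|_Z$ for $l\ge1$. The form $dw=\sum c_ax^a\,d\log x^a$ is a section of $\Omega^1(\log\partial)\otimes\Lcal$. Along $Z$ it vanishes nowhere and spans the conormal direction. Exterior product with $dw$ therefore gives an exact sequence
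\[0\to\mathcal K^p\to\Omega^p(\log\partial)\otimes\Gcal_0\to\Omega^{p+1}(\log\partial)\otimes\Gcal_1\to\Omega^{p+2}(\log\partial)\otimes\Gcal_2\to\cdots.\]
Let $V(\sigma)\subseteq\ol Y$ be the orbit closure of $\sigma$. The sheaf $\Omega^i(\log\partial)$ has a residue resolution, with $h$th term
\[\bigoplus_{\sigma\in\Fcal,\ \dim\sigma=h}\Ocal_{V(\sigma)}\otimes\Lambda^{i-h}\sigma^\perp_\CC\]
and maps $(\text{restriction})\otimes\iota_b$. Indeed, in local coordinates this is a tensor product of one-variable residue sequences. Rescaling the vectors $b$ gives an isomorphic complex. The resolution stays exact after tensoring with $\Gcal_l$, because an equation of $Z$ is a non-zero-divisor on every term. Its maps anticommute with $dw\wedge$, because $\iota_bdw$ vanishes on the divisor of $b$. We obtain a resolution of $\mathcal K^p$ with the term
\[\Gcal_l|_{V(\sigma)}\otimes\Lambda^{p+l-\dim\sigma}\sigma^\perp_\CC\quad\text{in degree }l+\dim\sigma.\]

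\emph{Sections.} For $l\ge0$, the bundle $\Lcal^l$ has no higher cohomology on $V(\sigma)$, by Demazure vanishing \cite[\S9.2]{CLS}. Its space of sections $S_l$ has as a basis the $x^m$ with $m\in\theta\cap\sigma^\perp\cap E$ and $|m|\le l$. Set $S_{-1}=0$. Then $\Gcal_l|_{V(\sigma)}$ is acyclic, with sections $S_l/(w-1)S_{l-1}$. Multiplication by $w-1$ followed by projection to $S_{l-1}$ is $-1$ plus a nilpotent map, so it is invertible. Hence the monomials with $\lceil|m|\rceil=l$ form a basis of the quotient. In these bases, the complex of global sections is the one in the statement. Every step is equivariant.
\end{proof}

A \emph{structure} on $C$ is either a non-degenerate potential $W=\sum c_ax^a$, or a fan $\Tcal^\vee$ as in \S\ref{sect:models}, whose generators $a$ are given the coefficient $c_a=1$. It defines a product on symbols $[m]$ for $m\in C$. For a potential, $[m][m']=[m+m']$. For a fan, the same rule holds if $m$ and $m'$ lie in a common cone, and the product is zero otherwise. Structures on $C^\vee$ are defined in the same way.

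Given adapted structures $\mathsf S$ on $C$ and $\mathsf S'$ on $C^\vee$, with generators $a$ and $b$, we set
\begin{gather*}
K^\mu_\nu(\mathsf S,\mathsf S')=\bigoplus_{\substack{m\in C\cap\mu,\ n\in C^\vee\cap\nu\\ \pa mn=0}}[m][n]\otimes\Lambda^\bullet M_\CC,\\
\delta=\sum_ac_a[a]\otimes(a\wedge)+\sum_bc_b[b]\otimes\iota_b .
\end{gather*}
Here $[m][n]$ is declared to be zero when $\pa mn>0$. By adaptedness, $\delta$ preserves the cosets. We have $\delta^2=\sum c_ac_b\pa ab[a][b]=0$. We give $[m][n]\otimes\Lambda^i$ the bidegree
\begin{equation}\label{eq:bideg}
(i-|m|+|n|,\ |m|+|n|).
\end{equation}
Then $\delta$ has bidegree $(0,1)$, and each bidegree is finite-dimensional.

\begin{pro}\label{pro:jacobi}
If $W$ is non-degenerate and $W$ and $\Tcal$ are adapted, then $U^\mu_\nu(\XX,W)$ is isomorphic, as a bigraded space, to the cohomology of $K^\mu_\nu(W,\Tcal)$.
\end{pro}
\begin{proof}
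Let $K'$ be the span of the elements $[m][n']\otimes\omega$ with all $n'_b\le1$ and $\omega\in\Lambda^\bullet\sigma(n')^\perp_\CC$. It is a subcomplex, since $\iota_b\omega=0$ for $b\in\sigma(n')$. Such an $n'$ is uniquely the sum of a box point $n$ and of the generators of $\sigma(n')$ outside $\sigma(n)$. These generators are orthogonal to $m$, so they lie in $N_0$. Thus $n'\in\nu$ if and only if $n\in\nu$.

For fixed $n$ we recognise the $\mu$-eigenspace of the complex of Lemma \ref{lem:hodge} for $Y=X'_n$ and $\theta=C\cap n^\perp$. The cone of $Y$ corresponding to $n'$ has dimension $|n'|-|n|$. So the shifts of Definition \ref{defn:state} produce the bidegree \eqref{eq:bideg}, and $K'$ computes $U^\mu_\nu$.

Filter both complexes by $|m|+\dim\sigma(n')$, which $\delta$ does not decrease. On the associated graded complex the differential is $\sum_{b\in\sigma(n')}[b]\otimes\iota_b$. This complex is a direct sum of Koszul complexes
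\[[m][n']\,\CC\big[\,[b]:b\in\sigma(n')\big]\otimes\Lambda^\bullet M_\CC,\qquad\text{with all }n'_b\le1.\]
The generators of $\sigma(n')$ are linearly independent, so each of these has cohomology $[m][n']\otimes\Lambda^\bullet\sigma(n')^\perp_\CC$. The filtration is finite in each bidegree. Hence the inclusion of $K'$ is a quasi-isomorphism.
\end{proof}

\subsection{Thom isomorphism}
\begin{pro}\label{pro:thom}
Consider a toric mirror pair, take $M_0=M$, and let $\la\in M_\QQ/M$. Write $\ell=\ell(\la)$ and $\al=\al(\la)$. If $Z_n[\la]$ is smooth, the box point $n\in\nu$ contributes
\[u^{c-\al}v^{c-\ell+\al}\,(uv)^{|n|-c+|J_n|}\,\big[H^*(Z_n[\la];L_\la)\big]\]
to $[U^\la_\nu(\XX,W)]$. For $\la=0$, this holds weight by weight for any finite subgroup of $T$ fixing $W|_{\XX_n}$.
\end{pro}
\begin{proof}
Take $M'=M+\ZZ\la$. If $\pa\la b\notin\ZZ$, the divisor of $b$ in $X'$ is fixed pointwise by a deck transformation on which the character $\la$ is nontrivial. By Euler's identity, $W^{-1}(1)$ is transverse to the toric strata. The Gysin sequences then show that removing these divisors does not change the $\la$-eigenspace. So the summand of $n$ is $H^*(\YY,\YY_1;L_\la)$, where $\YY=\XX_n\cap\XX[\la]$ and $\YY_1=\YY\cap W^{-1}(1)$. We may assume $\YY\neq\emptyset$.

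Let $Q$ be the image of $\YY$ in $\PP_n$. The fibre of $\YY\to Q$ is $(\CC^\times)^I\times\CC^{J_n\setminus I}$, and $W|_\YY=\sum_{i\in J_n}z_if_i$. For a smooth locally closed $S\subseteq Q$, let $\Hcal(S)$ be the cohomology of the part of the pair lying over $S$, with coefficients in $L_\la$. Both $\YY$ and $\YY_1$ are smooth over $Q$. By the Thom isomorphism, the cohomology with supports over $S$ is therefore $\Hcal(S)(-\operatorname{codim}S)$.

Suppose that the set $J=\{i\in J_n\mid f_i\ne0\}$ is constant on $S$ and differs from $I$. We claim that $\Hcal(S)=0$. If there is an $i\in J\setminus I$, forgetting $z_i$ shows that the inclusion of $\YY_1$ in $\YY$ is a homotopy equivalence over $S$. If there is an $i\in I\setminus J$, forgetting $z_i$ exhibits both spaces as $\CC^\times$-bundles, and $L_\la$ has nontrivial monodromy on the fibres. This proves the claim.

Let $Q^\circ\subseteq Q$ be the open set where $f_i\ne0$ for all $i\in I$, and put $Z=Z_n[\la]$. Both $Q\setminus Q^\circ$ and $Q^\circ\setminus Z$ can be stratified by loci $S$ as in the claim. Hence
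\[\Hcal(Q)\cong\Hcal(Q^\circ)\cong\Hcal(Z)(\ell-|J_n|).\]
Over $Z$ we use the coordinates $w_i=z_if_i$ for $i\in I$. Our pair becomes a vector bundle over $Z\times\big((\CC^\times)^I,(\sum w_i=1)\big)$. The local system is the exterior product of $L_\la|_Z$ and the one defined by $\prod w_i^{\al_i}$.

To compute the second factor, apply Lemma \ref{lem:hodge} to a finite cover of $(\CC^\times)^I$. We get the Koszul complex of the $w_i$, whose cohomology is spanned by $\prod w_i^{\al_i}\bigwedge d\log w_i$. Since $|\la|\equiv\al$ modulo $\ZZ$, this class has bidegree $(\ell-\al,\al)$ after the shift by $\eta$. By the K\"unneth formula, the contribution of $n$ is
\[(uv)^{|n|}(uv)^{|J_n|-\ell}u^{\ell-\al}v^\al\,[H^*(Z;L_\la)],\]
as claimed. For $\la=0$ all the maps used are equivariant.
\end{proof}

Together with Lemma \ref{lem:sectors}, this gives
\begin{equation}\label{eq:LGCY}
[U^\la_g(\XX,W)]=(uv)^c\,u^{-\al(\la)}v^{\al(\la)-\ell(\la)}\,[H_g(\Sigma[\la];L_\la)]
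\end{equation}
whenever $g\in N_\QQ/N$ fixes $W$ and $\Sigma[\la]$ is smooth.

\section{Unprojected mirror symmetry}\label{sect:unproj}

\subsection{Changing the structure}
Proposition \ref{pro:jacobi} uses a potential on $C$ and a fan on $C^\vee$. Its mirror version uses a fan on $C$ and a potential on $C^\vee$. The next lemma removes the difference.

\begin{lem}\label{lem:rigid}
Up to isomorphism, the bigraded complex $K^\mu_\nu(\mathsf S,\mathsf S')$ does not depend on the adapted structures $\mathsf S$ and $\mathsf S'$.
\end{lem}
\begin{proof}
We vary $\mathsf S$; the argument for $\mathsf S'$ is the same. Call a face $\theta$ of $C$ \emph{relevant} if it is orthogonal to a point of $C^\vee\cap\nu$. Faces of relevant faces are relevant, and the generators of $\mathsf S$ in a relevant face lie in $M_0$. For relevant $\theta$, let $R_\theta$ be the graded span of the $[m]$ with $m\in\theta\cap\mu$. Let $n\in N_\CC$ act on it by
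\[\partial_n=\sum_{a\in\theta}c_a\pa an[a].\]
This makes $R_\theta$ a module over $A_\theta=\Sym(N_\CC/\theta^\perp)$. The restriction maps to smaller faces are $\Sym N_\CC$-linear.

\emph{The module $R_\theta$ is finite and free.} If $\mathsf S$ is a potential, $R_\theta$ is a direct summand of $\CC[\theta\cap M']$. This normal semigroup ring is Cohen--Macaulay by Hochster's theorem \cite[Ch.~6]{BrH}. By non-degeneracy, the $\partial_n$ vanish simultaneously only at the vertex of its spectrum. So they span a homogeneous system of parameters, and freeness follows.

If $\mathsf S$ is a fan, taking fractional parts of coordinates assigns to each $m\in\theta\cap\mu$ a box point $m_0\in\theta\cap\mu$. This decomposes $R_\theta$ into finitely many summands. The summand of $m_0$ is a shifted copy of the Stanley--Reisner ring of the closed star of $\sigma(m_0)$ in $\theta$. Stars in a triangulated polytope are Cohen--Macaulay by Reisner's criterion \cite[Ch.~5]{BrH}. The $\partial_n$ span a system of parameters because the generators of each cone are linearly independent. Freeness follows again.

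\emph{Comparison.} Let $R'_\theta$ be the modules attached to another adapted structure. We construct isomorphisms $R_\theta\cong R'_\theta$ of graded modules, compatible with restrictions, by induction on $\dim\theta$. The limit $R_{\partial\theta}$ of the modules of the proper faces has as a basis the $[m]$ with $m\in\partial\theta\cap\mu$. In particular $R_\theta$ surjects onto it. The isomorphisms already constructed identify $R_{\partial\theta}$ with $R'_{\partial\theta}$.

Choose minimal homogeneous generators of $R_{\partial\theta}$ and lift them to $R_\theta$. By Nakayama's lemma, the lifts extend to a homogeneous $A_\theta$-basis. After subtracting combinations of the lifts, the other basis elements restrict to zero. Do the same in $R'_\theta$. The two modules have the same Hilbert series, so the other basis elements have the same degrees on both sides. Matching the bases gives the required isomorphism.

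Finally, we have
\[K^\mu_\nu=\bigoplus_{n\in C^\vee\cap\nu}R_{C\cap n^\perp}[n]\otimes\Lambda^\bullet M_\CC.\]
The first half of $\delta$ is $\sum_i\partial_{n_i}\otimes(m_i\wedge)$, for dual bases $(m_i)$ and $(n_i)$. The second half acts on the modules $R_\theta$ only through restriction maps. So our isomorphisms commute with $\delta$.
\end{proof}

\subsection{Mirror symmetry on the Landau--Ginzburg side}
Fix a nonzero $\mathrm{vol}\in\Lambda^rN_\CC$. The isomorphism
\[\Lambda^iM_\CC\to\Lambda^{r-i}N_\CC,\qquad m_1\wedge\dots\wedge m_i\mapsto\iota_{m_1}\cdots\iota_{m_i}\mathrm{vol},\]
turns $a\wedge$ into $\iota_a$ and $\iota_b$ into $b\wedge$. In view of \eqref{eq:bideg}, it gives an isomorphism with the complex in which $M$ and $N$ are exchanged:
\begin{equation}\label{eq:star}
K^\mu_\nu(\mathsf S,\mathsf S')^{p,\bullet}\cong K^\nu_\mu(\mathsf S',\mathsf S)^{r-p,\bullet}.
\end{equation}

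\begin{thm}[mirror theorem for Landau--Ginzburg models]\label{thm:LG}
Let $(\XX,W)$ and $(\XX^\vee,W^\vee)$ be dual models with non-degenerate potentials. If $W$, $W^\vee$, $\Tcal$ and $\Tcal^\vee$ are adapted to $(\mu,\nu)$, then
\[[U^\mu_\nu(\XX,W)]=u^r\,[U^\nu_\mu(\XX^\vee,W^\vee)]^*.\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:rigid}, $K^\mu_\nu(W,\Tcal)\cong K^\mu_\nu(\Tcal^\vee,W^\vee)$. By \eqref{eq:star}, the latter is $K^\nu_\mu(W^\vee,\Tcal^\vee)$ with $p$ replaced by $r-p$. Apply Proposition \ref{pro:jacobi} on both sides.
\end{proof}

\begin{exa}\label{exa:xk}
Let $r=1$, $W=x^a$ and $W^\vee=x^b$ with $\pa ab=k$. Take $\mu=(\frac tk+\ZZ)a$ and $\nu=(\frac\xi k+\ZZ)b$ with $0\le\xi,t<k$. In every symbol $[m][n]$, one of $m$ and $n$ is zero. If $\xi$ and $t$ are both nonzero, the complex is zero. If both vanish, it is the two-periodic complex given by multiplication by $y$ and by $y'$ on $\CC[y,y']/(yy')$, which is exact. In the other cases it is a Koszul complex in one variable. Its cohomology has polynomial
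\[\phi^k_{\xi,t}=\begin{cases}u^{1-t/k}v^{t/k}&\text{if }\xi=0,\ t\neq0,\\ (uv)^{\xi/k}&\text{if }\xi\ne0,\ t=0,\\ 0&\text{otherwise.}\end{cases}\]
\end{exa}

\section{Geometric mirror symmetry}\label{sect:geom}

\subsection{Arbitrary diagonal automorphisms}
\begin{thm}[mirror theorem for fixed loci]\label{thm:A}
Consider a toric mirror pair with $W^\vee$ non-degenerate. Let $g\in N_\QQ/N$ fix $W$, and assume that $\Sigma^\vee[g]$ is smooth. Put $\ell=\ell(g)$ and $\al=\al(g)$.
\begin{enumerate}
\item If $\Sigma$ is smooth, then
\[H^{p,q}_g(\Sigma)(\al-\ell)\cong H_{\CR}^{d+\ell-p,q}(\Sigma^\vee[g];L_g).\]
\item In addition, let $G\subset T$ be a finite group fixing $W$. Assume that $G$ fixes $x^a$ for every generator $a$ of $\Tcal^\vee$ such that $g$ fixes $x^a$. Then, for each character $\chi$ of $G$, the $\chi$-eigenspace on the left corresponds to the sectors on the right whose box point $m\in M$ restricts to $\chi$.
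\item Assume instead that $W$ is non-degenerate, that $\la\in M_\QQ/M$ fixes $W^\vee$, and that $\Sigma[\la]$ is smooth. Then
\[u^{-\al(\la)}v^{\al(\la)-\ell(\la)}[H_g(\Sigma[\la];L_\la)]=u^d\Big(u^{-\al}v^{\al-\ell}[H_\la(\Sigma^\vee[g];L_g)]\Big)^*.\]
\end{enumerate}
\end{thm}
\begin{proof}
Part 3 is Theorem \ref{thm:LG} for $M_0=M$ and $N_0=N$, combined with \eqref{eq:LGCY} on both sides and $d=r-2c$. Part 1 is the case of part 2 where $G$ is trivial.

For part 2, let $M_0$ be the lattice of $G$-invariant monomials and let $N_0=N$. Take $\mu=\chi\in M/M_0$ and $\nu=g$. A generator of $\Tcal^\vee$ orthogonal to a point of $g+N$ is $g$-invariant, so it lies in $M_0$. Thus $\Tcal^\vee$ is adapted. So are $\Tcal$ and $W^\vee$, since $N_0=N$.

The potential $W$ may be degenerate. Let $W'$ be a small general perturbation of $W$ whose exponents are those of $W$ together with the vertices of $\Delta$. Then $W'$ is non-degenerate. It is adapted, because the vertices of $\Delta$ are generators of $\Tcal^\vee$. It need not be $g$-invariant, and Proposition \ref{pro:thom} does not require this.

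For each box point $n\in g+N$, the locus $Z_n[0]$ defined by $W$ is proper, and it is smooth by Lemma \ref{lem:sectors}. The restriction of $W'$ to $\XX_n$ is $G$-invariant. So passing to $W'$ deforms $Z_n[0]$ smoothly and $G$-equivariantly, which preserves its Hodge numbers in each weight. By Lemma \ref{lem:sectors}, Proposition \ref{pro:thom} and Theorem \ref{thm:LG},
\[(uv)^c[H_g(\Sigma)_\chi]=[U^\chi_g(\XX,W')]=u^r[U^g_\chi(\XX^\vee,W^\vee)]^*.\]
Let $H$ be the part of $H_{\CR}(\Sigma^\vee[g];L_g)$ coming from the box points in $\chi$. The mirror versions of Lemma \ref{lem:sectors} and Proposition \ref{pro:thom} give $[U^g_\chi(\XX^\vee,W^\vee)]=u^{c-\al}v^{c-\ell+\al}[H]$. Substituting, we find $(uv)^{\ell-\al}[H_g(\Sigma)_\chi]=u^{d+\ell}[H]^*$.
\end{proof}

\begin{rem}
The automorphism $g$ multiplies the volume form of $\Sigma$ by $\exp(2\pi\cxi\al)$. If $\Sigma$ is a hypersurface and $g$ moves the volume form, then $\Sigma^\vee[g]$ is open in $\PP^\vee$. In that case the theorem applies even when $\Sigma^\vee$ is singular. If moreover the pair is of Berglund--H\"ubsch type, then $\Sigma^\vee[g]=\PP^\vee\setminus\Sigma^\vee$, and part 2 applies to the group of all diagonal automorphisms.
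\end{rem}

\subsection{Fermat variables}
Consider a toric mirror pair with Fermat variables of orders $k_1,\dots,k_e$. For $\beta,\xi,t\in D=\prod\ZZ/k_i$, we set
\[s^\beta=\prod s_i^{\beta_i},\qquad\phi_{\xi,t}=\prod\phi^{k_i}_{\xi_i,t_i},\qquad P_{\beta,t}=[H_{s^\beta}(\Sigma)_t].\]
Weight $t$ means that each $s_i^*$ acts by $\exp(2\pi\cxi t_i/k_i)$. Note that $\phi_{t,\xi}=u^e\phi_{\xi,t}^*$.

\begin{thm}[mirror theorem with Fermat variables]\label{thm:B}
Assume that $\Sigma$ and $\Sigma^\vee$ are smooth. There are unique Laurent polynomials $V_{\xi,t}$, with rational exponents, such that
\begin{equation}\label{eq:PV}
P_{\beta,t}=\sum_{\xi\in D}\phi_{\xi+\beta,t}\,V_{\xi,t}\qquad\text{for all }\beta,t\in D.
\end{equation}
They have non-negative coefficients. The corresponding polynomials for $\Sigma^\vee$ are
\begin{equation}\label{eq:VV}
V^\vee_{t,\xi}=u^{d-e}\,V_{\xi,t}^*.
\end{equation}
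\end{thm}
\begin{proof}
\emph{Uniqueness.} For fixed $t$, the matrix $(\phi_{\xi+\beta,t})_{\beta,\xi}$ is a tensor product over $i$. If $t_i\ne0$, the factor is a monomial times a permutation matrix. If $t_i=0$, put $y=(uv)^{1/k_i}$. The factor divided by $y$ is polynomial in $y$, and it becomes a permutation matrix at $y=0$. So the determinant is nonzero.

\emph{Existence.} A small general change of the nonzero coefficients makes $W$ and $W^\vee$ non-degenerate, and preserves the polynomials $P_{\beta,t}$ and $P^\vee_{\beta,t}$. Let $M_1\subseteq M$ and $N_1\subseteq N$ be spanned by the exponents of $W$ and $W^\vee$. For $\mu\in M/M_1$ and $\nu\in N/N_1$, put
\[t(\mu)=(\pa\mu{b_i})_i\in D,\qquad\xi(\nu)=(\pa{a_i}\nu)_i\in D.\]
Take $M_0=M_1$ and $N_0=N$, so that $W$, $\Tcal$ and $W^\vee$ are adapted. By Lemma \ref{lem:sectors} and Proposition \ref{pro:thom}, $(uv)^cP_{\beta,t}$ is the sum of the $[U^\mu_{s^\beta}]$ with $t(\mu)=t$. By Proposition \ref{pro:jacobi} and Lemma \ref{lem:rigid}, we may compute these with the structures $W$ and $W^\vee$. The resulting complex splits according to the cosets of $N_1$. Writing $n_\beta=\sum\beta_ib_i/k_i$, we get
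\begin{equation}\label{eq:split}
(uv)^cP_{\beta,t}=\sum_{t(\mu)=t}\ \sum_{\nu\in N/N_1}\big[H\big(K^\mu_{\nu+n_\beta}(W,W^\vee)\big)\big].
\end{equation}

By Definition \ref{defn:fermat}, there are dual decompositions
\[M_\QQ=\bigoplus\QQ a_i\oplus\{b_1,\dots,b_e\}^\perp,\qquad N_\QQ=\bigoplus\QQ b_i\oplus\{a_1,\dots,a_e\}^\perp.\]
Every exponent lies in one of the summands. Hence the cones, the lattices $M_1$, $N_1$ and the potentials all split. Each complex in \eqref{eq:split} is thus the tensor product of $e$ complexes as in Example \ref{exa:xk} and a complex $\ol K(\mu,\nu)$ attached to the last summands. The first $e$ factors contribute $\phi_{\xi(\nu)+\beta,\,t(\mu)}$. The last factor does not depend on $\beta$. So \eqref{eq:PV} holds with
\[V_{\xi,t}=(uv)^{-c}\sum_{t(\mu)=t,\ \xi(\nu)=\xi}\big[H\big(\ol K(\mu,\nu)\big)\big].\]
This is a finite sum of monomials, because it occurs in some $P_{\beta,t}$ with a nonzero factor $\phi_{\xi+\beta,t}$.

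\emph{Duality.} The same construction for $\Sigma^\vee$ exchanges $\mu$ with $\nu$, and $t$ with $\xi$. Apply \eqref{eq:star} to $\ol K(\mu,\nu)$, in rank $r-e$. This gives
\[(uv)^cV^\vee_{t,\xi}=u^{r-e}\big((uv)^cV_{\xi,t}\big)^*,\]
which is \eqref{eq:VV}.
\end{proof}

For $e=1$, $k=k_1$ and $0<\beta<k$, we use the correction term of \cite{CK}:
\begin{equation}\label{eq:padding}
\ol H_\beta(\Sigma)=\bigoplus_{0<t<k-\beta}H_{\CR}(\Sigma)_t(1,0)\ \oplus\bigoplus_{k-\beta<t<k}H_{\CR}(\Sigma)_t(0,1).
\end{equation}

\begin{cor}\label{cor:B}
The three identities of Theorem B hold. For $e=1$ and $0<\beta<k$, we have more precisely
\begin{equation}\label{eq:theta}
(uv)^{-\beta/k}P_{\beta,0}=V_{0,0}+u^{d-1}[\ol H_\beta(\Sigma^\vee)]^*,\qquad V_{0,0}^\vee=u^{d-1}V_{0,0}^*.
\end{equation}
\end{cor}
\begin{proof}
By \eqref{eq:VV},
\begin{equation}\label{eq:term}
\phi_{\xi,t}V_{\xi,t}=u^d(\phi_{t,\xi}V^\vee_{t,\xi})^*.
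\end{equation}
The factor $\phi_{\xi,t}$ vanishes unless $\xi$ and $t$ have complementary supports. Summing \eqref{eq:term} over $\supp t=J$ and $\supp\xi=J^c$ gives the first identity.

If no entry of $\beta$ or $t$ vanishes, the sum \eqref{eq:PV} has a single term. Put $\psi=u^{e-\|t\|-\|\beta\|}v^{\|t\|-\|\beta\|}$. Then
\[(uv)^{-\|\beta\|}P_{\beta,t}=\psi\,V_{-\beta,t},\qquad(uv)^{-\|-t\|}P^\vee_{-t,-\beta}=\psi^*\,V^\vee_{t,-\beta},\]
and \eqref{eq:VV} gives the second identity.

Let $e=1$. We have
\[(uv)^{-\beta/k}\phi_{\xi+\beta,0}=\begin{cases}1&\text{if }\xi=0,\\ \phi_{\xi,0}&\text{if }0<\xi<k-\beta,\\ 0&\text{if }\xi=k-\beta,\\ (uv)^{-1}\phi_{\xi,0}&\text{if }k-\beta<\xi<k.\end{cases}\]
For $\xi\ne0$, equation \eqref{eq:term} reads $\phi_{\xi,0}V_{\xi,0}=u^d(P^\vee_{0,\xi})^*$. Substituting in \eqref{eq:PV} gives \eqref{eq:theta}. After adding $[\ol H_\beta(\Sigma)]$, the right hand side is exchanged with its mirror version by $Q\mapsto u^{d-1}Q^*$. This is the third identity.
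\end{proof}

\subsection{Examples}
\begin{exa}
Let $\Sigma$ be the cyclic triple cover of $(\PP^1)^3$ branched along a general surface of degree $(3,3,3)$. Its Newton polytope is the reflexive pyramid of height $3$ over the cube $[0,3]^3$, which is not a simplex. We have
\[P_{0,0}=(1+uv)^3,\qquad P_{0,1}=u^3+54u^2v+27uv^2.\]
The fixed surface of $s$ and of $s^2$ has Hodge polynomial $1+8u^2+72uv+8v^2+u^2v^2$. Solving \eqref{eq:PV} gives $V_{0,0}=8u^2+70uv+8v^2$. By \eqref{eq:theta}, the fixed locus on the Batyrev mirror satisfies
\[(uv)^{-1/3}P^\vee_{1,0}=(8+70uv+8u^2v^2)+(1+54uv+27u^2v^2).\]
Its Euler characteristic is $168$. This agrees with the trace $164+4$ of $s$ on $H_{\CR}(\Sigma^\vee)$, taken with signs.
\end{exa}

\begin{exa}\label{exa:quartic}
On the Fermat quartic surface, compare $s=\mathrm{diag}(\cxi,1,1,1)$ with $g=\mathrm{diag}(\cxi,-1,-1,1)$. Both have order $4$ and determinant $\cxi$. The mirror has a single diagonal automorphism with this determinant, namely its own $s$. The left hand sides of the three identities of Theorem B all change when $s$ is replaced by $g$.
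\begin{enumerate}
\item The invariant part of $H^2$ has dimension $1$ for $s$ and $5$ for $g$.
\item The fixed locus of $g^2=s^2$ is a curve of genus $3$. The weight-$2$ part of its cohomology has dimension $0$ for $s$ and $4$ for $g$.
\item For $\beta=1$, the part of bidegree $(0,0)$ has dimension $1$ for $s$. It vanishes for $g$, which fixes only four points, of age $5/4$.
\end{enumerate}
So each identity fails for $g$.
\end{exa}

\begin{exa}\label{exa:eleven}
Let $\Sigma=(x^2+y^3+z^{11}w+w^{12}=0)\subset\PP(6,4,1,1)$, and let $g$ multiply $z$ by $\exp(2\pi\cxi/11)$. For an automorphism of order $11$, the non-invariant cohomology has dimension divisible by $10$. Since $10\nmid24$, no K3 surface with an automorphism of order $11$ can be paired with $(\Sigma,g)$ as in the first identity of Theorem B.

Theorem \ref{thm:A} applies with $\ell=1$ and $\al=1/11$. The stack $I_g(\Sigma)$ consists of a curve of genus one, of age $1/11$, and two points of age $12/11$. The locus $\Sigma^\vee[g]$ is the complement of $(x^2+y^3+z^{11}+zw^{12}=0)$ in $\PP(33,22,6,5)$. The theorem gives
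\[[H_{\CR}(\Sigma^\vee[g];L_g)]=uv+u^2v+3uv^2+u^2v^2.\]
One can check this directly. The classes of degree $3$ come from the elements $z$, $yz^5w^4$, $z^7w^6$, $yw^{10}$ of the Jacobi ring. The other two come from the twisted sectors of order $6$ at the point $[0:0:1:0]$.
\end{exa}

\subsection{K3 surfaces}
A K3 orbifold is a two-dimensional Calabi--Yau orbifold with trivial generic stabiliser whose coarse space has a K3 surface as its minimal resolution.

\begin{cor}\label{cor:K3}
Let $\Sigma$ and $\Sigma^\vee$ be a toric mirror pair of smooth K3 orbifolds, with a Fermat variable of odd prime order $k$. Let $S$ and $S^\vee$ be their minimal resolutions. If $H^2(S,\ZZ)^s$ has rank $\rho$ and discriminant group of order $k^\gamma$, then $H^2(S^\vee,\ZZ)^s$ has rank $20-\rho$ and discriminant group of the same order.
\end{cor}
\begin{proof}
The stabilisers of $\Sigma$ are cyclic and commute with the lifts of $s$. So at an $s$-fixed point of type $A_l$, the automorphism preserves each of the $l$ twisted sectors and each of the $l$ exceptional curves. Hence $H_{\CR}(\Sigma)\cong H^*(S)$ as representations. Each nonzero weight has multiplicity $h=(22-\rho)/(k-1)$. The first identity of Theorem B gives $\rho+2=22-\rho^\vee$.

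By \cite[\S4]{CK}, $H_s$ is unchanged by an equivariant crepant resolution, so $\dim H_s(\Sigma)=\dim H^*(S^s)$. By \cite[\S2]{AST}, a non-symplectic automorphism of odd prime order $k$ satisfies
\[\dim H^*(S^s)=24-2\gamma-(k-2)h.\]
Since $s$ acts trivially on $H_s(\Sigma)$, equation \eqref{eq:theta} for $\beta=1$ and $u=v=1$ shows that this number equals $V_{0,0}(1,1)+(k-2)h^\vee$. Therefore
\[2\gamma=24-V_{0,0}(1,1)-(k-2)(h+h^\vee).\]
The right hand side is the same for $\Sigma^\vee$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AST} M.~Artebani, A.~Sarti and S.~Taki, \emph{K3 surfaces with non-symplectic automorphisms of prime order}, Math. Z. 268 (2011); arXiv:0903.3481.
\bibitem{BBFK} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler and L.~Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. 54 (2002).
\bibitem{Ba} V.~Batyrev, \emph{Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J. 69 (1993).
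\bibitem{BB} V.~Batyrev and L.~Borisov, \emph{Mirror duality and string-theoretic Hodge numbers}, Invent. Math. 126 (1996).
\bibitem{BH} P.~Berglund and T.~H\"ubsch, \emph{A generalized construction of mirror manifolds}, Nuclear Phys. B 393 (1993).
\bibitem{Bo1} L.~Borisov, \emph{Berglund--H\"ubsch mirror symmetry via vertex algebras}, Comm. Math. Phys. 320 (2013).
\bibitem{Bo2} L.~Borisov, \emph{On stringy cohomology spaces}, Duke Math. J. 163 (2014); arXiv:1205.5463.
\bibitem{BCS} L.~Borisov, L.~Chen and G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. 18 (2005).
\bibitem{BM} L.~Borisov and A.~Mavlyutov, \emph{String cohomology of Calabi--Yau hypersurfaces via mirror symmetry}, Adv. Math. 180 (2003).
\bibitem{BL} P.~Bressler and V.~Lunts, \emph{Intersection cohomology on nonrational polytopes}, Compositio Math. 135 (2003).
\bibitem{BrH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.
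\bibitem{CK} A.~Chiodo and E.~Kalashnikov, \emph{Mirror symmetry and automorphisms}, arXiv:1907.11785.
\bibitem{CKV} A.~Chiodo, E.~Kalashnikov and D.~C.~Veniani, \emph{Semi-Calabi--Yau orbifolds and mirror pairs}, arXiv:1509.06685.
\bibitem{CR} A.~Chiodo and Y.~Ruan, \emph{LG/CY correspondence: the state space isomorphism}, Adv. Math. 227 (2011).
\bibitem{Cl} P.~Clarke, \emph{Duality for toric Landau--Ginzburg models}, arXiv:0803.0447.
\bibitem{CLPS} P.~Comparin, C.~Lyons, N.~Priddis and R.~Suggs, \emph{The mirror symmetry of K3 surfaces with non-symplectic automorphisms of prime order}, arXiv:1211.2172.
\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, American Mathematical Society, 2011.
\bibitem{DK} V.~Danilov and A.~Khovanskii, \emph{Newton polyhedra and an algorithm for computing Hodge--Deligne numbers}, Math. USSR-Izv. 29 (1987).
\bibitem{HL1} A.~Harder and S.~Lee, \emph{Irregular Hodge numbers of stacky Clarke mirror pairs}, arXiv:2408.09016.
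\bibitem{HL2} A.~Harder and S.~Lee, \emph{On a conjecture of Hosono--Lee--Lian--Yau}, arXiv:2510.02150.
\bibitem{Kr} M.~Krawitz, \emph{FJRW rings and Landau--Ginzburg mirror symmetry}, arXiv:0906.0796.
\bibitem{St} J.~Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.
\end{thebibliography}

\end{document}
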